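\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\fA}{\mathfrak A}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[A short proof of the size of chaos estimate]{A short proof of the size of chaos estimate\\ in the mean field dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Paul, Pulvirenti and Simonella on the correlation errors of an $N$-particle mean field system with bounded interaction. That theorem yields the rate $O(j^2/N)$ for the factorization of the $j$-particle marginal. One identity between projections gives a differential inequality for the norms of the errors, and the desired bound turns out to be a barrier for this inequality. No series expansion and no iteration in time are needed. The proof covers the whole abstract setting of the original theorem, stochastic and quantum, with smaller constants. For factorized data it also improves the bound on the error of order $j$ from $(C_tj^2/N)^{j/2}$ to $(C_tj/N)^{j/2}$.
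\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A kinetic equation describes a large system through the state of one particle. This is legitimate when particles that start out independent remain almost independent. One would then like to know how many of them can be observed together before their correlations become visible.

We have in mind the three models treated by Paul, Pulvirenti and Simonella in \cite{PPS}. In each of them a generator $K_0$ moves every particle separately, and an operator $V/N$ acts on every pair.

\medskip
\noindent$\bullet$ \emph{Kac model} \cite{Kac}. States are probability densities of velocities in $\R^3$, $K_0=0$, and
$$
Vf(v,v_1)=\int_{S^2}B(\omega;v-v_1)\,\{f(v',v_1')-f(v,v_1)\}\,d\omega .
$$
The primes denote the velocities after an elastic collision with parameter $\omega$. The limit $N\to\infty$ leads to the homogeneous Boltzmann equation.

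\smallskip
\noindent$\bullet$ \emph{Soft spheres} \cite{Cer}. The particles also have positions, $K_0=-v\cdot\nabla_x$, and
$$
Vf(x,v,x_1,v_1)=h(|x-x_1|)\,B(\omega;v-v_1)\,\{f(x,v',x_1,v_1')-f(x,v,x_1,v_1)\},
$$
with $\omega=(x-x_1)/|x-x_1|$. The limit is the Povzner equation.

\smallskip
\noindent$\bullet$ \emph{Quantum mean field} \cite{Sp}. States are density matrices,
$$
K_0=\frac1{i\hbar}\Big[-\frac{\hbar^2}2\Delta,\,\cdot\,\Big],\qquad V=\frac1{i\hbar}\big[W(x_1-x_2),\,\cdot\,\big],
$$
and the limit is the Hartree equation with potential $W$.

\medskip
A group of $j$ particles contains about $j^2/2$ pairs, each interacting with strength $1/N$. It should therefore look independent as long as $j\ll\sqrt N$, a threshold called the \emph{size of chaos}. This is proved in \cite{PPS} by means of the \emph{correlation errors}
$$
E_j=\sum_{K\subset J}(-1)^{|K|}F^{\otimes K}F^N_{J\setminus K},\qquad J=\{1,\dots,j\},
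$$
where $F^N_L$ is the marginal of the particles in $L$ and $F$ solves the kinetic equation. These quantities descend from the $v$-functions of stochastic particle systems, see e.g.\ \cite{CDPP}, and were studied for hard spheres in \cite{PS}. The main theorem of \cite{PPS} says that a bound $\norm{E_j}_1\le(Cj/\sqrt N)^j$ propagates, with $C$ growing exponentially in time.

Our purpose is to give a simpler proof of that theorem. It rests on two observations. First, $E_j$ is obtained from the $N$-particle state by applying one projection to each particle. A pair interaction commutes with all of these projections but two, and this gives a differential inequality for $\norm{E_j}_1$. Second, one always has $\norm{E_j}_1\le2^j$. Hence $\norm{E_j}_1$ can reach the value $(Cj/\sqrt N)^j$ only when $Cj/\sqrt N\le2$, and in that case the bound of order $j+1$ is at most $8$ times the bound of order $j$. So the coupling to $E_{j+1}$ is harmless at the only moments when it has to be estimated.

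Let us compare this with earlier work. In \cite{PPS}, exact equations for the $E_j$ are extracted from the BBGKY hierarchy by a combinatorial computation. They are solved by a Dyson series indexed by random walks, the walks are divided into three classes, and the resulting short time estimate is iterated. The same authors gave a simplified version in \cite{PPS2}, for the Kac model in the grand canonical ensemble. It still uses a Dyson series and a short time estimate. Here we need neither the BBGKY hierarchy nor any expansion of the solution.

The ingredients of our proof have precedents. The decomposition by projections is Hoeffding's \cite{Hoe}. It has been used near equilibrium, see \cite{BGS,DJ2}, and Bresch, Duerinckx and Jabin \cite{BDJ} define correlation functions by the same projections around the mean field solution, noting their link with the errors of \cite{PPS}. Inserting $1=p+q$ for the two interacting particles, so that the mean field cancels the leading term, is the basic step of Pickl's counting method \cite{Pi}; we apply it to non-orthogonal projections on the space of states. Hierarchies of differential inequalities were used for interacting diffusions by Lacker \cite{La}, by Hess-Childs and Rowan \cite{HR}, and by Duerinckx and Jabin \cite[Lemma 2.1]{DJ1}. The last of these also combines such a hierarchy with an exponential a priori bound, through a truncated Dyson-type expansion. A bootstrap argument for correlation functions appears in \cite{Xie}, and the comparison principle we use is classical \cite{Wa}. Our contribution is to show that the projections and a direct comparison suffice for the full theorem.

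Section \ref{sec:model} contains the setting, the results and the differential inequalities. The theorem is deduced from these inequalities in Section \ref{sec:proof}, and the inequalities are proved in the Appendix. Section \ref{sec:ex} goes back to the three models. As in \cite{PPS}, the boundedness of $V$ is essential, so that hard spheres and Newtonian particles are not covered.

\section{Abstract model and main result}\label{sec:model}

\subsection{The model}

We work in the setting of \cite{PPS}, keeping only the properties that we need. Fix $N\ge2$.

\subsubsection{States}

Let $\fA$ be a Banach space and $\ell$ a linear functional on it (the integral or the trace in the examples). Put $\fA_0=\mathbb C$ and $\fA_1=\fA$. For $n\le N$, let $\fA_n$ be the completion of the $n$-th algebraic tensor power of $\fA$ in a norm $\norm\cdot_1$. We call the factors of the tensor power \emph{slots}, and we assume:
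\begin{itemize}
\item[(H1)] $\norm{A\otimes B}_1=\norm A_1\norm B_1$, permutations of the slots are isometries, and applying $\ell$ to the last slot is a contraction $\ell_n:\fA_n\to\fA_{n-1}$.
\end{itemize}
A \emph{state} is a permutation invariant element $A\in\fA_n$ with $\ell^{\otimes n}(A)=\norm A_1=1$. The positive normalized elements considered in \cite{PPS} have this property.

\subsubsection{Marginals}

For $A\in\fA_N$ and $L\subset\{1,\dots,N\}$, the marginal $A_L$ is obtained by applying $\ell$ to each slot of $L^c=\{1,\dots,N\}\setminus L$. We regard $A_L$ as occupying the slots $L$. For $F\in\fA$, the symbol $F^{\otimes K}$ stands for one copy of $F$ in each slot of $K$. A product of elements occupying disjoint sets of slots means their tensor product, with each factor in its own slots. By (H1), the norm of such a product is the product of the norms, and $\norm{A_L}_1\le\norm A_1$.

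\subsubsection{Evolution equations}

The dynamics is given by a possibly unbounded operator $K_0$ on $\fA$ and a bounded operator $V$ on $\fA_2$. For $i<r$, let $V_{i,r}$ be the operator $V$ acting on the slots $i,r$ of $\fA_N$. We assume:
\begin{itemize}
\item[(H2)] $K_0$ generates a semigroup $U(t)$ with $\ell\circ U(t)=\ell$, and $U(t)^{\otimes n}$ is a strongly continuous contraction semigroup on $\fA_n$, whose generator we call $K_0^n$.
\item[(H3)] $\norm{V_{i,r}}\le\norm V$ and $\ell^{\otimes2}\circ V=0$.
\end{itemize}
The last identity says that the interaction of a pair disappears when both particles are integrated out. The $N$-particle equation and the kinetic equation are
\begin{align}
\partial_tF^N&=K_0^NF^N+V^NF^N, & V^N&=\frac1N\sum_{1\le i<r\le N}V_{i,r},\label{Neq}\\
\partial_tF&=K_0F+Q(F,F), & Q(F,F)&=\ell_2\big(V(F\otimes F)\big).\label{mfe}
\end{align}
As in \cite{PPS}, $F^N(t)\in\fA_N$ and $F(t)\in\fA$ are mild solutions, that is, continuous solutions of the corresponding Duhamel formulas, and they are states for all $t\ge0$. We write $F^N_j=F^N_{\{1,\dots,j\}}$.

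\subsubsection{Correlation error}

\begin{Def}\label{def:E}
For $S\subset\{1,\dots,N\}$ let
\begin{equation}\label{defE}
E_S=\sum_{K\subset S}(-1)^{|K|}\,F^{\otimes K}F^N_{S\setminus K}.
\end{equation}
The correlation error of order $j$ is $E_j=E_{\{1,\dots,j\}}\in\fA_j$. We set $u_j(t)=\norm{E_j(t)}_1$.
\end{Def}

By symmetry, $E_S$ is a copy of $E_{|S|}$. The functions $u_j$ are continuous. Each term of \eqref{defE} has norm at most one, so that
\begin{equation}\label{apriori}
u_0=1,\qquad u_j\le2^j .
\end{equation}

On $\fA_N$ we introduce the time-dependent projections
$$
p_iA=F^{\otimes\{i\}}A_{\{i\}^c},\qquad q_i=1-p_i,\qquad P_S=\prod_{i\in S}q_i\prod_{i\notin S}p_i .
$$
Thus $p_i$ integrates out particle $i$ and replaces it by an independent particle in the state $F$. We have $\norm{p_i}\le1$ and $\norm{q_i}\le2$. Bounded operators acting on disjoint sets of slots commute, as one sees on elementary tensors. Expanding the factors $q_i=1-p_i$ gives
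\begin{equation}\label{PS}
P_SA=F^{\otimes S^c}\sum_{K\subset S}(-1)^{|K|}\,F^{\otimes K}A_{S\setminus K},\qquad A\in\fA_N .
\end{equation}
In particular,
\begin{equation}\label{G}
G_S:=P_SF^N=F^{\otimes S^c}E_S,\qquad\norm{G_S}_1=u_{|S|}.
\end{equation}
For $J=\{1,\dots,j\}$ we have $\sum_{S\subset J}P_S=\prod_{i>j}p_i$, hence $F^{\otimes J^c}F^N_J=\sum_{S\subset J}G_S$. Since $G_\emptyset=F^{\otimes N}$, it follows that
\begin{equation}\label{inv}
\norm{F^N_j-F^{\otimes j}}_1\le\sum_{k=1}^j\binom jk u_k .
\end{equation}

\subsection{Main result}

The theorem of \cite{PPS} is the case $\gamma=1$ of the following statement. The other values of $\gamma$ require no extra work.

\begin{Thm}\label{main}
Let $\frac12\le\gamma\le1$ and $C_0\ge1$, and assume that
\begin{equation}\label{hyp}
\norm{E_j(0)}_1\le C_0^j\left(\frac{j^\gamma}{\sqrt N}\right)^j,\qquad j=1,\dots,N.
\end{equation}
Then, for every $t\ge0$,
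\begin{equation}\label{est}
\norm{E_j(t)}_1\le\big(C_0\,e^{17t\norm V}\big)^j\left(\frac{j^\gamma}{\sqrt N}\right)^j,\qquad j=1,\dots,N.
\end{equation}
If moreover $\norm{E_1(0)}_1\le B_0/N$, then
\begin{equation}\label{est1}
\norm{E_1(t)}_1\le\frac{B_2\,e^{34t\norm V}}N,\qquad B_2=\max\{B_0,C_0^2\}.
\end{equation}
\end{Thm}

\begin{Cor}\label{cor}
Assume \eqref{hyp} and $\norm{E_1(0)}_1\le B_0/N$. Then, for $t\ge0$ and $j=1,\dots,N$,
$$
\norm{F^N_j(t)-F(t)^{\otimes j}}_1\le\max\{B_0,8(eC_0)^2\}\;e^{34t\norm V}\,\frac{j^2}N .
$$
\end{Cor}

\begin{proof}
The case $j=1$ follows from \eqref{est1}. For $j\ge2$, call $\delta$ the right-hand side and put $y=eC_0e^{17t\norm V}j/\sqrt N$, so that $8y^2\le\delta$. If $y>\frac12$, then $\delta>2$ and the claim is trivial. Let $y\le\frac12$. By \eqref{est1}, $ju_1\le\delta/2$. By \eqref{est} and $\binom jk\le(ej/k)^k$, we have $\binom jku_k\le y^k$. The sum in \eqref{inv} is therefore at most $\delta/2+2y^2\le\delta$.
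\end{proof}

\begin{Rmk}
For $\gamma=1$ these statements imply Theorem 2.2 and Corollary 2.3 of \cite{PPS}, including their explicit constants. Indeed, in that paper $17$ and $34$ are replaced by $C_1>2\cdot10^4$ and $2C_1$, the constant $C_0$ in \eqref{est} is replaced by $C_2>90\,C_0$, and $B_2$ exceeds $B_0+5C_0^2$.
\end{Rmk}

\begin{Rmk}\label{rmk:fact}
If $F^N(0)=F(0)^{\otimes N}$, then $E_j(0)=0$ for all $j\ge1$. We may take $\gamma=\frac12$, $C_0=1$ and $B_0=0$, and obtain
$$
\norm{E_j(t)}_1\le\Big(e^{34t\norm V}\,\frac jN\Big)^{j/2}.
$$
This is informative for $j$ up to a small multiple of $N$, whereas the bound with $\gamma=1$ is informative only for $j=O(\sqrt N)$. The rate in Corollary \ref{cor} is unchanged, since it comes from the term $k=2$ of \eqref{inv}.
\end{Rmk}

\subsection{The correlation inequalities}

The dynamics enters the proof only through the next proposition, which is proved in the Appendix. We write $D^+u(t)=\limsup_{h\downarrow0}\big(u(t+h)-u(t)\big)/h$, and we set $u_{-1}=u_{N+1}=0$.

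\begin{Prop}\label{prop}
For $t\ge0$ and $j=1,\dots,N$,
\begin{equation}\label{ineq}
D^+u_j\le j\,\norm V\Big(u_{j+1}+2u_j+\frac jN\,\big(5u_{j-1}+2u_{j-2}\big)\Big).
\end{equation}
\end{Prop}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We use the following elementary comparison principle.

\begin{Lem}\label{lem}
Let $u_1,\dots,u_n$ be continuous and $w_1,\dots,w_n$ differentiable real functions on $[0,\infty)$, with $u_k(0)\le w_k(0)$ for all $k$. Assume that $D^+u_j(t)<w_j'(t)$ for every pair $(j,t)$ such that
\begin{equation}\label{contact}
u_j(t)=w_j(t)\qquad\text{and}\qquad u_k(t)\le w_k(t)\ \text{ for all }k .
\end{equation}
Then $u_k\le w_k$ on $[0,\infty)$ for all $k$.
\end{Lem}

\begin{proof}
Otherwise, by continuity, there is a largest $T\ge0$ such that all $n$ inequalities hold on $[0,T]$. Each of them persists for a short time after $T$: by continuity if it is strict at $T$, and by the assumption if it is an equality. This contradicts the choice of $T$.
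\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\nu>\norm V$ and set
$$
x_k(t)=C_0\,e^{17\nu t}\,\frac{k^\gamma}{\sqrt N},\qquad w_k=x_k^k,\qquad k=1,\dots,N.
$$
By \eqref{hyp}, $u_k(0)\le w_k(0)$. Let $(j,t)$ satisfy \eqref{contact}, and write $x=x_j(t)$. Then $x^j=u_j\le2^j$ by \eqref{apriori}. Since $C_0\ge1$ and $\gamma\ge\frac12$, we obtain
$$
\frac jN\le\sqrt{\frac jN}\le x\le2 .
$$
The sequence $x_k$ is increasing in $k$, and $x_{j+1}\le(1+\frac1j)x$ because $\gamma\le1$. Using \eqref{contact} and $(1+\frac1j)^{j+1}\le4$, we find
$$
u_{j+1}\le4x^{j+1}\le8x^j,\qquad
\frac jN\,u_{j-1}\le x\cdot x^{j-1},\qquad
\frac jN\,u_{j-2}\le x^2\cdot x^{j-2}.
$$
These bounds also hold for the boundary values $u_0=1$ and $u_{-1}=u_{N+1}=0$. Inserting them in \eqref{ineq} gives
$$
D^+u_j(t)\le(8+2+5+2)\,j\norm V\,x^j<17\nu j\,x^j=w_j'(t).
$$
By Lemma \ref{lem}, $u_k\le w_k$ for all $k$ and all times. Letting $\nu\downarrow\norm V$ proves \eqref{est}.

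For \eqref{est1}, we apply the lemma with $n=1$ to $u_1$ and $w(t)=B_2e^{34\nu t}/N$. We have $u_1(0)\le w(0)$ and $1/N\le w$, and \eqref{est} gives $u_2\le4w$. At any time when $u_1=w$, inequality \eqref{ineq} yields
$$
D^+u_1\le\norm V\Big(u_2+2u_1+\frac5N\Big)\le11\,\norm V\,w<w'.
$$
Hence $u_1\le w$, and we let $\nu\downarrow\norm V$ again.
\end{proof}

\section{Return to the concrete examples}\label{sec:ex}

We spell out the results for factorized initial data, using Remark \ref{rmk:fact} and $8e^2<60$. In all the proofs, $\norm V$ may be replaced by any common upper bound for the norms of $V$ and of the $V_{i,r}$.

\subsection{Stochastic models}

Here $\fA_n$ is $L^1(\R^{3n})$ for the Kac model and $L^1(\R^{6n})$ for soft spheres, and $\ell$ is the integral. We take $B$ and $h$ bounded and nonnegative, with $B$ invariant, as usual, under the collision map $(v,v_1)\mapsto(v',v_1')$. This map and the free transport preserve the Lebesgue measure. Hence (H1)--(H3) hold with the bound $2b$ for the interaction, where
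$$
b=\sup_{z\in\R^3}\int_{S^2}B(\omega;z)\,d\omega\quad\text{(Kac)},\qquad b=\norm h_\infty\norm B_\infty\quad\text{(soft spheres)}.
$$
If $f^N(0)=f(0)^{\otimes N}$ and $f$ solves the Boltzmann or the Povzner equation respectively, then
$$
\norm{E_j(t)}_{L^1}\le\Big(e^{68bt}\,\frac jN\Big)^{j/2},\qquad
\norm{f^N_j(t)-f(t)^{\otimes j}}_{L^1}\le60\,e^{68bt}\,\frac{j^2}N .
$$
Bounds of the second type go back to Graham and M\'el\'eard \cite{GM}, who derived them from a pathwise representation of the process.

\subsection{Quantum mean field}

Here $\fA_n$ is the space of trace class operators on $L^2(\R^{dn})$, and $\ell$ is the trace. Let $W$ be real, even and bounded. Partial traces contract the trace norm, the free flow is a unitary conjugation, and commutators with bounded operators are traceless. Hence (H1)--(H3) hold with the bound $2\norm W_\infty/\hbar$. If $F^N(0)=F(0)^{\otimes N}$, with $F(0)$ pure or mixed, and $F$ solves the Hartree equation, then
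$$
\operatorname{Tr}|E_j(t)|\le\Big(e^{68t\norm W_\infty/\hbar}\,\frac jN\Big)^{j/2},\qquad
\operatorname{Tr}\big|F^N_j(t)-F(t)^{\otimes j}\big|\le60\,e^{68t\norm W_\infty/\hbar}\,\frac{j^2}N .
$$
The second bound is the one of \cite{PPS}, with smaller constants. The projections of the counting method \cite{Pi} act on wave functions, and that method has been adapted to mixed states by purification in \cite{LW}. The projections $p_i$ used here act on density matrices, so that purity plays no role.

\section*{Appendix. Derivation of the correlation inequalities}

We prove Proposition \ref{prop}. Fix $j$, and write $J=\{1,\dots,j\}$ and $Q=Q(F,F)$. Note that $\norm Q_1\le\norm V$.

\medskip
\noindent\emph{The derivative of $E_j$.}
To avoid any question about the domain of $K_0$, we differentiate relative to the free flow. For a curve $X$ in $\fA_n$, define $\dot X(t)$, when it exists, by
$$
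X(t+h)=U(h)^{\otimes n}X(t)+h\,\dot X(t)+o(h),\qquad h\downarrow0 .
$$
By (H2), we have $D^+\norm X_1\le\norm{\dot X}_1$, and the dot commutes with taking marginals and with permuting slots. Multiplying two such expansions and using strong continuity, we see that it obeys the Leibniz rule for tensor products. The Duhamel formulas for \eqref{Neq} and \eqref{mfe} have continuous integrands, so they give $\dot F^N=V^NF^N$ and $\dot F=Q$ at every $t\ge0$.

Apply the Leibniz rule to \eqref{defE} with $S=J$, and multiply the result by $F^{\otimes J^c}$. By \eqref{PS}, the terms where the dot falls on a marginal add up to $P_JV^NF^N$. The terms where it falls on the factor $F$ in slot $i$ come from the sets $K\ni i$. They add up to $-R_i$, where
$$
R_i=F^{\otimes J^c}\,Q^{\otimes\{i\}}\,E_{J\setminus\{i\}},\qquad\norm{R_i}_1\le\norm V\,u_{j-1}.
$$
Thus
\begin{equation}\label{Edot}
F^{\otimes J^c}\dot E_j=\frac1N\sum_{1\le i<r\le N}P_JV_{i,r}F^N-\sum_{i=1}^jR_i .
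\end{equation}

\medskip
\noindent\emph{The contribution of one pair.}
Fix $i<r$ and put $S=J\setminus\{i,r\}$. Let $\pi_i,\pi_r$ be the factors of $P_J$ in the slots $i$ and $r$. All the other factors of $P_J$ commute with $V_{i,r}$. We move them to its right and insert $1=(p_i+q_i)(p_r+q_r)$ there. This gives
\begin{equation}\label{pair}
P_JV_{i,r}F^N=\pi_i\pi_rV_{i,r}\big(G_S+G_{S\cup\{i\}}+G_{S\cup\{r\}}+G_{S\cup\{i,r\}}\big).
\end{equation}
The norms of the four terms in parentheses are given by \eqref{G}. Moreover $p_ip_rV_{i,r}=0$ by (H3). There are three cases.
\begin{itemize}
\item If $j<i<r$, then $\pi_i\pi_r=p_ip_r$ and \eqref{pair} vanishes.
\item If $i<r\le j$, then $\pi_i\pi_r=q_iq_r$ and $|S|=j-2$. Hence
$$
\norm{P_JV_{i,r}F^N}_1\le4\,\norm V\,(u_{j-2}+2u_{j-1}+u_j).
$$
There are at most $j^2/2$ such pairs.
\item If $i\le j<r$, then $\pi_i\pi_rV_{i,r}=q_ip_rV_{i,r}=p_rV_{i,r}$ and $S=J\setminus\{i\}$. By \eqref{G}, $G_S$ carries $F\otimes F$ in the slots $i,r$, so that $p_rV_{i,r}G_S=R_i$ by the definition of $Q$. Hence
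$$
\norm{P_JV_{i,r}F^N-R_i}_1\le\norm V\,(2u_j+u_{j+1}).
$$
There are $N-j$ such pairs for each $i\le j$.
\end{itemize}

\medskip
\noindent\emph{Conclusion.}
After we extract $R_i$ from each pair of the third kind, its total coefficient in \eqref{Edot} is $\frac{N-j}N-1=-\frac jN$. Therefore
$$
D^+u_j\le\norm{\dot E_j}_1\le\norm V\left(\frac{j^2}N\,u_{j-1}+\frac{2j^2}N\,(u_{j-2}+2u_{j-1}+u_j)+\frac{j(N-j)}N\,(2u_j+u_{j+1})\right).
$$
Inside the parentheses, the coefficients of $u_j$ add up to $2j$, and that of $u_{j+1}$ is at most $j$. This proves \eqref{ineq}. \qed

\end{document}
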